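\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\HM}{\operatorname{HM}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Ordinary nilpotent opers on general curves]
{Ordinary nilpotent opers\\ on general curves in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
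Mochizuki's $p$-adic Teichm\"uller theory starts from the theorem that a general curve in characteristic $p$ carries an ordinary nilpotent $\PGL_2$-oper, that is, a reduced point of the finite scheme of opers with nilpotent $p$-curvature. We prove this theorem for every adjoint simple group $G$ and every prime $p\geq 2h-1$, where $h$ is the Coxeter number. The opers that we find are induced from $\PGL_2$, and for $G=\PGL_n$ the bound on $p$ is optimal for such opers. For $G=\PGL_3$ we also construct ordinary nilpotent opers that are not induced from $\PGL_2$. The proof rests on the calculation of Cartier-Manin matrices attached to polynomial solutions of a Heun equation.
\end{abstract}

\maketitle

{\small\noindent
{\it Key words\/}: opers, $p$-curvature, indigenous bundles, Cartier-Manin matrix, Heun equation

\smallskip\noindent
{\it 2020 Mathematics Subject Classification\/}: 14H60 (14G17, 14H10)\par}

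{\small\tableofcontents\par}

\section{Introduction}

In 1996 Mochizuki \cite{Mo} studied $\PGL_2$-opers, or indigenous bundles, with nilpotent $p$-curvature. He proved two basic facts about their moduli stack. It is finite and flat over the moduli stack of curves, and it is \'etale over that stack at some points. These points are called ordinary. The canonical liftings of his theory are constructed at the ordinary points.

The first fact has been extended to other simple groups $G$, see \cite{JP, BT, W1}. As far as we know, the second one has remained open for all of them. The results on generic \'etaleness in \cite{W1} concern a different stack, that of opers with zero $p$-curvature. Mochizuki's proof uses totally degenerate curves, and it does not carry over: the oper that it produces need not stay ordinary for $G=\PGL_3$, see the end of Section \ref{sec CM}.

We prove that a general curve of genus $g\geq2$ carries ordinary nilpotent $G$-opers whenever $p\geq 2h-1$, where $h$ is the Coxeter number of $G$. We glue the curve from four-pointed lines instead of three-pointed ones. On a four-pointed line there are two nilpotent opers whose Cartier-Manin matrices have diagonal limits, with binomial coefficients on the diagonal. For $G=\PGL_3$ we show in addition that the ordinary locus is strictly larger than the part coming from $\PGL_2$. We do not settle the range $h<p<2h-1$. For $G=\PGL_n$ we prove that in that range no oper coming from $\PGL_2$ is ordinary.

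\smallskip
Section \ref{sec opers} contains the definitions and the statements of the results. In Section \ref{sec diff} ordinariness is expressed through the Cartier operator. In Section \ref{sec Heun} we construct two polynomial solutions of a Heun equation, and in Section \ref{sec CM} we calculate their Cartier-Manin matrices. Section \ref{sec new} deals with opers that do not come from $\PGL_2$. In Section \ref{sec glue} we pass to general curves.

\section{Nilpotent opers}
\label{sec opers}

\subsection{Lie algebra}
Let $\kk$ be an algebraically closed field of characteristic $p$. Let $G$ be an adjoint simple group over $\kk$ with Lie algebra $\g$, rank $\ell$, and degrees $2=d_1\leq\dots\leq d_\ell=h$. Except in Theorem \ref{thm sharp} and its proof, we assume that
\begin{equation}
\label{p}
p\geq 2h-1 .
\end{equation}
We use two standard facts, which hold because $p>h$.

First, there is a principal homomorphism $\PGL_2\to G$, and its weights on $\g$ are the same as in characteristic zero, see \cite{S}. We regard $\sll_2$ as a subalgebra of $\g$. The elements
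\[
e=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
f=\begin{pmatrix}0&0\\1&0\end{pmatrix}
\]
are regular nilpotent in $\g$. By \eqref{p} all weights are less than $p$. Hence $\g$ is the direct sum of the simple modules $\Sym^{2d_i-2}(\kk^2)$, $i=1,\dots,\ell$, and
\begin{equation}
\label{split}
\g=\ker(\ad e)\oplus[f,\g].
\end{equation}

Second, $\g$ has a nondegenerate invariant symmetric form $(\,,)$, and $\kk[\g]^G$ is freely generated by homogeneous polynomials $P_1,\dots,P_\ell$ of degrees $d_1,\dots,d_\ell$ whose differentials at $e$ are linearly independent, see \cite[Section 7]{J}. We take $P_1(\xi)=(\xi,\xi)/2$.

Let $\Gamma_j:\g\to\g$ be the gradient of $P_j$. This map is $G$-equivariant and homogeneous of degree $d_j-1$. The vectors $e_j=\Gamma_j(e)$ form a basis of $\ker(\ad e)$, and $e_1=e$. The vector $e_j$ is a highest weight vector of a submodule $V_j\cong\Sym^{2d_j-2}(\kk^2)$, and $\g=\oplus_jV_j$. For example, if $G=\PGL_n$, then $h=n$, $\g=\sll_n$, $P_j(\xi)=\tr(\xi^{j+1})/(j+1)$, and $e_j$ is the $j$-th power of the $n\times n$ matrix $e$.

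\subsection{Description of opers}
Let $X$ be a pointed stable curve and $\omega$ its sheaf of differentials with logarithmic poles at the nodes and marked points. Let $B\subset G$ be the Borel subgroup whose Lie algebra $\mathfrak b$ contains $e$. A {\it $G$-oper} is a $G$-bundle with a reduction to $B$ and a logarithmic connection $\nabla$, such that locally $\nabla_\theta=\theta+f+b$ in a suitable trivialization of the $B$-bundle. Here $\theta$ is a local generator of $\omega^{-1}$ and $b$ is a $\mathfrak b$-valued function.

For given $\theta$ there is a unique such trivialization in which
\begin{equation}
\label{normal}
\nabla_\theta=\theta+f+u_1e_1+\dots+u_\ell e_\ell .
\end{equation}
If $\theta$ is replaced by $\gamma\theta$, then the functions $u_i$ are replaced by
\begin{equation}
\label{change}
\gamma^2u_1-\tfrac12\gamma\,\theta^2\gamma+\tfrac14(\theta\gamma)^2,
\qquad \gamma^{d_i}u_i,\quad i=2,\dots,\ell .
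\end{equation}
The $G$-opers on $X$ form an affine space $\Op(X)$ over the vector space
\[
W(X)=\oplus_{i=1}^\ell H^0(X,\omega^{d_i}),
\]
and for a family of curves these spaces form an affine bundle over the base. See \cite{BD}, and \cite{W1} for stable curves and $p>2h$. The reduction to \eqref{normal} removes the components of $b$ lying in $[f,\g]$ one weight at a time. It uses only \eqref{split} and the inequality $p>h$, so it also applies if $p=2h-1$.

An oper is {\it principal} if $u_2=\dots=u_\ell=0$, that is, if it is induced from a $\PGL_2$-oper. An oper has {\it radius zero} if all $u_i$ vanish at all marked points. By \eqref{change} these conditions do not depend on $\theta$. Denote by $W^0(X)\subset W(X)$ the subspace of sections vanishing at all marked points.

\subsection{Hitchin-Mochizuki map}
\'Etale locally, $\omega$ is generated by a form $dx/x$. From now on $\theta$ denotes the dual vector field, so that $\theta^p=\theta$. The {\it $p$-curvature} of an oper is the $\g$-valued function
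\[
\psi=\nabla_\theta^p-\nabla_\theta .
\]
It is horizontal, and the expressions $\psi\,(dx/x)^p$ define a global section of the adjoint bundle tensored with $\omega^p$.

Let $X'$ be the Frobenius twist of $X$ and $\omega'$ its sheaf of logarithmic differentials. By pull-back we identify sections of $(\omega')^d$ with sections $a\,(dx/x)^{pd}$ of $\omega^{pd}$ such that $\theta a=0$. The {\it Hitchin-Mochizuki map} is the morphism
\[
\HM:\Op(X)\to W(X'),\qquad
\nabla\mapsto\big(P_j(\psi)\,(dx/x)^{pd_j}\big)_{j=1}^\ell .
\]
It is defined in families of curves, see \cite{JP, W1}. Its source and target have equal dimensions.

An oper $\nabla$ is {\it nilpotent} if $\HM(\nabla)=0$. A nilpotent oper is {\it ordinary} if the differential
\[
d\HM_\nabla:W(X)\to W(X')
\]
is injective, and hence bijective. Equivalently, the stack of nilpotent $G$-opers is \'etale over the stack of curves at the point $(X,\nabla)$. For $G=\PGL_2$ this is the notion of \cite[Chapter II]{Mo}.

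\subsection{Results}
We consider the following questions.
\begin{enumerate}
\item[A.] Does a general curve carry an ordinary nilpotent $G$-oper?
\item[B.] Are there ordinary nilpotent $G$-opers that are not principal?
\end{enumerate}
Let $g\geq0$, let $r\geq 0$ be even, and assume that
\[
\nu=g-1+r/2>0 .
\]
The main case is $r=0$, $g\geq2$.

\begin{thm}
\label{thm main}
Let $p\geq 2h-1$. A general smooth curve of genus $g$ with $r$ marked points carries at least $2^\nu$ principal $G$-opers that are nilpotent and ordinary.
\end{thm}

In particular, the stack of nilpotent $G$-opers has a component that is generically \'etale over $\mathcal M_{g,r}$, and the Hitchin-Mochizuki map of a general curve is separable.

\begin{thm}
\label{thm new}
Let $p\geq5$. A general smooth curve of genus $g$ with $r$ marked points carries at least $6^\nu-2^\nu$ ordinary nilpotent $\PGL_3$-opers that are not principal.
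\end{thm}

For $G=\PGL_n$ the space of opers and the map $\HM$ are defined for all $p>n$, see \cite{JP, W1}. The next theorem shows that the bound in Theorem \ref{thm main} cannot be lowered for this group.

\begin{thm}
\label{thm sharp}
Let $n<p<2n-1$. On a smooth projective curve of genus $g\geq2$ no principal nilpotent $\PGL_n$-oper is ordinary.
\end{thm}

Theorem \ref{thm sharp} is proved in Section \ref{sec sharp}, and Theorems \ref{thm main}, \ref{thm new} in Section \ref{sec glue}.

\section{Differential of the Hitchin-Mochizuki map}
\label{sec diff}

\subsection{Cartier operator}
Put
\[
C=1-\theta^{p-1}.
\]
We have $C(x^m)=x^m$ if $p$ divides $m$, and $C(x^m)=0$ otherwise. The operator $C$ commutes with multiplication by $p$-th powers. It is the Cartier operator from $\omega$ to $\omega'$, written in the generator $dx/x$. We denote a section of a power of $\omega$ and its local coefficient by the same letter.

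\begin{lem}
\label{lem diff}
For $q=(q_1,\dots,q_\ell)\in W(X)$, the $j$-th coordinate of $d\HM_\nabla(q)$ equals
\begin{equation}
\label{dHM}
-\,C\Big(\sum_{i=1}^\ell\big(\Gamma_j(\psi),e_i\big)\,q_i\Big).
\end{equation}
\end{lem}

\begin{proof}
Let $\delta=\sum_iq_ie_i$ and let $\eta$ be a scalar. By Jacobson's formula, the $p$-curvature of $\nabla_\theta+\eta\delta$ is
\begin{equation}
\label{Jac}
\psi+\eta\big((\ad\nabla_\theta)^{p-1}\delta-\delta\big)+O(\eta^2).
\end{equation}
The section $\Gamma_j(\psi)$ is horizontal, since $\psi$ is horizontal and $\Gamma_j$ is equivariant. Hence
\[
\big(\Gamma_j(\psi),(\ad\nabla_\theta)^{p-1}\delta-\delta\big)
=(\theta^{p-1}-1)\big(\Gamma_j(\psi),\delta\big).
\qedhere
\]
\end{proof}

\subsection{Matrix $\kappa$}
Put $\kappa_{ji}=(\Gamma_j(f),e_i)$.

\begin{lem}
\label{lem kappa}
The following statements hold.
\begin{enumerate}
\item[(i)] If $\xi\in\sll_2$ is nilpotent with lower left entry $R$, then
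$(\Gamma_j(\xi),e_i)=\kappa_{ji}R^{d_j-1}$.
\item[(ii)] If $d_i\neq d_j$, then $\kappa_{ji}=0$.
\item[(iii)] The matrix $\kappa=(\kappa_{ji})$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
If $R\neq0$, then $\xi$ is conjugate to $Rf$ by an upper triangular unipotent matrix. That matrix fixes $e$ and hence $e_i$. This gives (i) for $R\ne0$, and the case $R=0$ follows by continuity. The vectors $\Gamma_j(f)$ and $e_i$ have weights $2-2d_j$ and $2d_i-2$, which gives (ii). The vectors $\Gamma_j(f)$ form a basis of $\ker(\ad f)$. The orthogonal complement of that space is $[f,\g]$, so (iii) follows from \eqref{split}.
\end{proof}

\begin{lem}
\label{lem marked}
Let $\nabla$ have radius zero. Then $\psi=-f$ at every marked point, $\HM(\nabla)\in W^0(X')$, and the kernel of $d\HM_\nabla$ lies in $W^0(X)$.
\end{lem}

\begin{proof}
At a marked point the $\theta$-derivative of any regular function vanishes. So at that point $\psi=f^{[p]}-f=-f$ and $P_j(\psi)=0$. For the same reason the value of \eqref{dHM} at the point is $(-1)^{d_j}\sum_i\kappa_{ji}q_i$. It remains to apply Lemma \ref{lem kappa}(iii).
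\end{proof}

\subsection{Principal opers}
Let $\nabla$ be a nilpotent $\PGL_2$-oper. The lower left entry $R$ of $\psi$ is a global section of $\omega^{p-1}$, the {\it square Hasse invariant} of \cite{Mo}. For $d\geq2$ define the linear map
\[
C_d:H^0(X,\omega^d)\to H^0(X',(\omega')^d),\qquad q\mapsto C(R^{d-1}q).
\]
The induced $G$-oper has the same $p$-curvature $\psi\in\sll_2\subset\g$, so it is nilpotent.

\begin{thm}
\label{thm crit}
The $G$-oper induced from $\nabla$ is ordinary if and only if the maps $C_{d_1},\dots,C_{d_\ell}$ are injective. If $\nabla$ has radius zero, it is enough that they are injective on the sections vanishing at the marked points.
\end{thm}

\begin{proof}
By Lemma \ref{lem diff} and Lemma \ref{lem kappa}(i),\,(ii), the $j$-th coordinate of $d\HM_\nabla(q)$ is $-\sum_i\kappa_{ji}C_{d_i}(q_i)$. The matrix $\kappa$ is invertible. The last statement follows from Lemma \ref{lem marked}.
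\end{proof}

For $G=\PGL_2$ this criterion is due to Mochizuki \cite[Chapter II]{Mo}. The decomposition of deformations of opers under the principal $\sll_2$ goes back to \cite{BD} and is studied in characteristic $p$ in \cite{W2}.

\subsection{Proof of Theorem \ref{thm sharp}}
\label{sec sharp}
A $\PGL_n$-oper is given by a scalar differential operator of order $n$. Adding $qe^{n-1}$ to the connection, where $q\in H^0(X,\omega^n)$, changes the term of order zero of that operator by a nonzero multiple of $q$. Thus $H^0(X,\omega^n)$ is a subspace of the tangent space to $\Op(X)$. The proofs of Lemma \ref{lem diff} and Lemma \ref{lem kappa}(i),\,(ii) do not use \eqref{p}. They show that on this subspace the last coordinate of $d\HM_\nabla$ is a constant multiple of $C_n$, and the other coordinates are zero. So it suffices to prove that $C_n$ is not injective.

The section $R$ vanishes at some point $z\in X$, since $\deg\omega>0$. Write
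\[
\psi=\begin{pmatrix}\alpha&\beta\\R&-\alpha\end{pmatrix}.
\]
Nilpotency gives $\alpha^2+\beta R=0$, and horizontality gives $\theta R=-2\alpha$. Hence $R$ vanishes at $z$ to order at least $2$, and $R^{n-1}$ to order at least $2n-2>p$. Therefore every section $C_n(q)$ vanishes at the image of $z$ in $X'$. The bundle $(\omega')^n$ has no base points, so $C_n$ is not surjective. Its source and target have equal dimensions, so it is not injective.
\qed

\section{Polynomial solutions of a Heun equation}
\label{sec Heun}

\subsection{Four-pointed line}
Let $O=\kk[[\eps]]$ and $K=\kk((\eps))$. Let $L$ be the projective line over $K$ with coordinate $x$ and marked points $0,\eps,\eps^{-1},\infty$. Put
\[
\theta=x\frac{d}{dx},\qquad T=(x-\eps)(1-\eps x).
\]
The sheaf $\omega^{-1}$ is generated by $T\theta$ on the affine line and by $\theta$ near $\infty$. So the sections of $\omega^d$ are $Q\,T^{-d}(dx/x)^d$, where $Q$ is a polynomial of degree at most $2d$. The sections vanishing at the four marked points have the basis
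\begin{equation}
\label{basis}
x^bT^{1-d}(dx/x)^d,\qquad b=1,\dots,2d-3 .
\end{equation}
The $p$-th powers of these sections form the corresponding basis for $L'$.

Let $\Lambda\subset K(x)$ be the localization of $O[x]$ at the prime ideal $(\eps)$. It is a discrete valuation ring with residue field $\kk(x)$, and it is preserved by $\theta$. Congruences modulo $\eps$ are understood in $\Lambda$. For example, $T\equiv x$.

For $\lambda\in O$ consider the Heun equation
\begin{equation}
\label{Heun}
(T\theta)^2y=xT(\eps x+\lambda)\,y .
\end{equation}
Its polynomial solutions in characteristic $p$ were studied in \cite{Be, BW} in connection with Dwork's accessory parameter problem. The equation defines the $\PGL_2$-oper $T\theta+f+xT(\eps x+\lambda)e$ on the affine line. By \eqref{change}, with respect to $\theta$ this oper is $\theta+f+ue$, where
\begin{equation}
\label{u}
u=\frac{\theta^2T}{2T}-\frac{(\theta T)^2}{4T^2}+\frac{x(\eps x+\lambda)}{T}.
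\end{equation}
The function $u$ is regular at $\infty$, with value $2-1-1=0$. Hence we have an oper of radius zero on $L$. If $y$ solves \eqref{Heun}, then $T^{1/2}y$ is annihilated by $\theta^2-u$, and the column vector
\begin{equation}
\label{v}
T^{1/2}v,\qquad v=\Big(-\theta y-\frac{\theta T}{2T}\,y,\ y\Big),
\end{equation}
is annihilated by $\theta+f+ue$.

\subsection{Solutions $y_\sigma$}

\begin{lem}
\label{lem y}
For $\sigma=\pm1$ there exist $\lambda_\sigma\in\eps O$ and a polynomial $y_\sigma\in O[x]$ of degree $p-1$ that solves \eqref{Heun} with $\lambda=\lambda_\sigma$ and satisfies
\begin{equation}
\label{y}
y_\sigma\equiv1+\sigma x^{p-1}\pmod\eps .
\end{equation}
Moreover, $\lambda_1\neq\lambda_{-1}$.
\end{lem}

\begin{proof}
Equation \eqref{Heun} reads $Dy=\lambda y$, where $Dy=x^{-1}\theta(T\theta y)-\eps xy$. We have
\[
Dx^j=-\eps(j+1)^2x^{j+1}+(1+\eps^2)\,j(j+1)\,x^j-\eps j^2x^{j-1}.
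\]
Hence $D$ preserves the free $O$-module $M$ with basis $1,x,\dots,x^{p-1}$ and commutes with the involution $x^j\mapsto x^{p-1-j}$. Let $M_\sigma\subset M$ be the direct summand on which the involution acts by $\sigma$.

Modulo $\eps$ the operator $D$ is diagonal, and its eigenvalue $j(j+1)$ is zero only for $j=0$ and $j=p-1$. So $0$ is a simple eigenvalue of $D$ on $M_\sigma/\eps M_\sigma$, with eigenvector $1+\sigma x^{p-1}$. Hensel's lemma gives $\lambda_\sigma$ and $y_\sigma\in M_\sigma$.

Over $K$ the matrix of $D$ is tridiagonal, and all entries next to the diagonal are nonzero. The eigenspaces of such a matrix are one-dimensional. Hence $\lambda_1\neq\lambda_{-1}$.
\end{proof}

Denote by $\nabla^\sigma$ the oper with $\lambda=\lambda_\sigma$ and by $\psi^\sigma$ its $p$-curvature. By \eqref{u},
\begin{equation}
\label{s}
\nabla^\sigma_\theta\equiv\theta+s\pmod\eps,\qquad s=f+e/4 .
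\end{equation}

\subsection{Formula for the $p$-curvature}
For a vector $v=(v_1,v_2)$ let
\[
N(v)=\begin{pmatrix}-v_1v_2&v_1^2\\-v_2^2&v_1v_2\end{pmatrix}
\]
be the operator $v'\mapsto\det(v,v')\,v$. The map $v\mapsto N(v)$ is $\operatorname{SL}_2$-equivariant.

\begin{lem}
\label{lem psi}
Let $v$ be given by \eqref{v} with $y=y_\sigma$. There is a nonzero $\eta\in\eps O$ such that
\begin{equation}
\label{psi}
\psi^\sigma=\eta\,T^{1-p}N(v).
\end{equation}
In particular, $\nabla^\sigma$ is nilpotent, and $R=-\eta\,T^{1-p}y_\sigma^2$.
\end{lem}

\begin{proof}
The traceless matrix $\psi^\sigma$ annihilates the horizontal vector $T^{1/2}v$. Hence $\psi^\sigma=c\,N(T^{1/2}v)=c\,T\,N(v)$ with $c\in K(x)$. Both $\psi^\sigma$ and $N(T^{1/2}v)$ are horizontal, so $\theta c=0$.

The entry $R=-c\,Ty_\sigma^2$ is a section of $\omega^{p-1}$. Thus $R=Q\,T^{1-p}$ with $\deg Q\leq2p-2$, and
\[
\eta:=c\,T^p=-Q/y_\sigma^2 .
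\]
By \eqref{y} the polynomial $y_\sigma$ has $p-1$ simple roots. So $\eta$ is regular at $\infty$ and has poles of order at most $2$. Since $\theta\eta=0$, the orders of its poles are divisible by $p$. Hence $\eta\in K$.

By Lemma \ref{lem marked} we have $\eta\neq0$. The eigenvalues of $s$ are $\pm1/2$, so $\psi^\sigma\equiv s^p-s=0$ modulo $\eps$. Since $T^{1-p}y_\sigma^2$ is a unit of $\Lambda$, we get $\eta\in\eps O$.
\end{proof}

\section{Cartier-Manin matrices}
\label{sec CM}

Let $2\leq d\leq(p+1)/2$. Expand the polynomial
\[
\Phi(x)=y_\sigma(x)^{2d-2}={\sum}_j\Phi_jx^j
\]
and define the {\it Cartier-Manin matrix}
\[
H_d=(\Phi_{ap-b})_{a,b=1}^{2d-3}
\]
with entries in $O$. Matrices of this shape describe the Cartier operator of a hyperelliptic curve, see \cite{Ma}. We find the rank of $H_d$ by separating monomials according to their exponents modulo $p$. That device is used for hyperelliptic curves in \cite[Theorem 3.1]{V}.

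\begin{lem}
\label{lem H}
For the oper $\nabla^\sigma$, the restriction of $C_d$ to the sections vanishing at the marked points has the matrix $(-\eta)^{d-1}H_d$ with respect to the sections \eqref{basis} and their $p$-th powers.
\end{lem}

\begin{proof}
By Lemma \ref{lem psi},
\[
C\big(R^{d-1}x^bT^{1-d}\big)=(-\eta)^{d-1}T^{p(1-d)}C(x^b\Phi)
=(-\eta)^{d-1}{\sum}_a\Phi_{ap-b}\,(x^aT^{1-d})^p .
\]
The inequalities $0\leq ap-b\leq(2d-2)(p-1)$ and $1\leq b\leq2d-3$ imply $1\leq a\leq2d-3$.
\end{proof}

\begin{lem}
\label{lem diag}
Modulo $\eps$ the matrix $H_d$ is diagonal, with the nonzero diagonal entries
\[
\sigma^b\binom{2d-2}{b},\qquad b=1,\dots,2d-3 .
\]
\end{lem}

\begin{proof}
By \eqref{y},
\[
\Phi\equiv\sum_{j=0}^{2d-2}\sigma^j\binom{2d-2}{j}x^{jp-j}\pmod\eps .
\]
If $jp-j=ap-b$, then $j\equiv b$ modulo $p$. Both numbers lie between $0$ and $2d-2<p$, so $j=b=a$. The same inequality shows that the binomial coefficients are not divisible by $p$.
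\end{proof}

\begin{thm}
\label{thm block}
The opers $\nabla^{1}$ and $\nabla^{-1}$ induce two distinct ordinary nilpotent $G$-opers of radius zero on $L$.
\end{thm}

\begin{proof}
The opers are distinct by Lemma \ref{lem y} and nilpotent by Lemma \ref{lem psi}. By \eqref{p} we have $d_i\leq(p+1)/2$ for all $i$. So the opers are ordinary by Lemmas \ref{lem H}, \ref{lem diag} and Theorem \ref{thm crit}.
\end{proof}

\begin{rem}
On the three-pointed line there is only one $\PGL_2$-oper of radius zero. Its polynomial solution is $y=\sum_j\binom{(p-1)/2}{j}^2x^j$, and the analog of $H_3$ is a single number, the coefficient of $x^{p-1}$ in $y^4$. A direct calculation shows that this number is zero for $p=19$. So for $p=19$ Mochizuki's ordinary oper on a totally degenerate curve induces a $\PGL_3$-oper that is not ordinary. This remark is not used below.
\end{rem}

\section{Opers that are not principal}
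\label{sec new}

In this section $\sigma=1$. We look for nilpotent $G$-opers on $L$ that differ from $\nabla^1$ by terms divisible by $\eta$, where $\eta$ is the constant in \eqref{psi}.

\subsection{Grading}
The vectors $v_\pm=(\mp\frac12,1)$ satisfy $sv_\pm=\mp\frac12v_\pm$. Let $\tau(t)\in\PGL_2$ be the class of the operator $v_\pm\mapsto t^{\pm1/2}v_\pm$. Let $\g_m\subset\g$ be the subspace on which $\Ad\tau(t)$ acts by $t^m$. Then $\ad s$ acts on $\g_m$ by $-m$.

Write $e_i=\sum_{|m|\leq d_i-1}e_{i,m}$ with $e_{i,m}\in\g_m$. In $V_i\cong\Sym^{2d_i-2}(\kk^2)$ the vector $e_i$ is proportional to $(v_--v_+)^{2d_i-2}$. Since $2d_i-2<p$, all $e_{i,m}$ are nonzero, and they form a basis of $\g$. Put
\[
\m=\operatorname{span}\{e_{i,m}\ :\ |m|\leq d_i-2\},\qquad N=N(v_++v_-).
\]
Notice that $\g_0\subset\m$. By \eqref{v} and \eqref{y} we have $v\equiv v_++x^{p-1}v_-$. Hence \eqref{psi} gives
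\begin{equation}
\label{psi0}
\eta^{-1}\psi^1\equiv x^{1-p}N(v_++x^{p-1}v_-)=\Ad\tau(x^{1-p})\,N\pmod\eps .
\end{equation}

\subsection{Limit of the Hitchin-Mochizuki map}
By \eqref{basis}, the $G$-opers of radius zero on $L$ are
\begin{equation}
\label{nablac}
\nabla^1_\theta-\eta\sum_{i=1}^\ell\ \sum_{|m|\leq d_i-2}c_{i,m}\,x^m(T/x)^{1-d_i}e_i .
\end{equation}
Regard $c=(c_{i,m})$ as independent variables. Denote by $\psi(c)$ the $p$-curvature of \eqref{nablac}, and put
\[
\xi(c)={\sum}_{i,m}c_{i,m}e_{i,m},\qquad w=x^p .
\]

\begin{lem}
\label{lem limit}
We have $\eta^{-1}\psi(c)\in\g\otimes\Lambda[c]$ and
\begin{equation}
\label{limit}
\eta^{-d_j}P_j(\psi(c))\equiv P_j\big(\Ad\tau(w^{-1})N+\xi(c)\big)\pmod\eps .
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{Jac}. All terms of Jacobson's formula lie in $\g\otimes\Lambda[c]$, and $\eta\in\eps O$. This gives the first statement. Together with \eqref{s} and \eqref{psi0} it also gives
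\[
\eta^{-1}\psi(c)\equiv\Ad\tau(x^{1-p})N+\big(1-(\theta+\ad s)^{p-1}\big){\sum}_{i,m}c_{i,m}x^me_i .
\]
The operator $\theta+\ad s$ multiplies $x^me_{i,m'}$ by $m-m'$, and $|m-m'|\leq2h-3<p$. So the operator $1-(\theta+\ad s)^{p-1}$ sends $x^me_i$ to $x^me_{i,m}$. Therefore
\[
\eta^{-1}\psi(c)\equiv\Ad\tau(x)\big(\Ad\tau(w^{-1})N+\xi(c)\big).
\]
Now \eqref{limit} follows, since $P_j$ is invariant and homogeneous of degree $d_j$.
\end{proof}

\begin{thm}
\label{thm Jacobi}
Let $\xi\in\g_0$ be such that $J=N+\xi$ is nilpotent. Assume that for every $m$ the map
\begin{equation}
\label{nondeg}
\m\cap\g_m\to\kk^\ell,\qquad\zeta\mapsto\big((\Gamma_j(J),\zeta)\big)_{j=1}^\ell,
\end{equation}
is injective. Then there exist $c_{i,m}\in O$ with $\xi(c)\equiv\xi$ modulo $\eps$, for which the oper \eqref{nablac} is nilpotent and ordinary. If $\xi\notin\sll_2$, then this oper is not principal.
\end{thm}

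\begin{proof}
By Lemma \ref{lem marked} we can write
\[
\eta^{-d_j}P_j(\psi(c))=\sum_{|m|\leq d_j-2}\mu_{j,m}(c)\,w^m(T/x)^{p(1-d_j)},
\qquad\mu_{j,m}\in K[c].
\]
The functions $w^m(T/x)^{p(1-d_j)}$ lie in $\Lambda$, and their reductions $w^m$ are linearly independent over $\kk$. So $\mu_{j,m}\in O[c]$ by Lemma \ref{lem limit}. Modulo $\eps$, the polynomial $\mu_{j,m}$ is the coefficient of $w^m$ on the right-hand side of \eqref{limit}. The system $\mu_{j,m}(c)=0$ has as many equations as unknowns.

Let $c^0$ be the point with coordinates in $\kk$ such that $\xi(c^0)=\xi$. Since $\xi\in\g_0$, we have
\[
\Ad\tau(w^{-1})N+\xi=\Ad\tau(w^{-1})J .
\]
This element is nilpotent, so $c^0$ solves the system modulo $\eps$. The derivative at $c^0$ of the right-hand side of \eqref{limit} in a direction $\zeta\in\m\cap\g_m$ is
\[
\big(\Ad\tau(w^{-1})\Gamma_j(J),\zeta\big)=w^m(\Gamma_j(J),\zeta).
\]
Different $m$ give different powers of $w$. Hence the injectivity of the maps \eqref{nondeg} implies that the Jacobian matrix of the system at $c^0$ is invertible modulo $\eps$.

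By Hensel's lemma $c^0$ lifts to a solution $c$ over $O$ with invertible Jacobian matrix. The oper \eqref{nablac} is then nilpotent, and $d\HM$ is injective on $W^0(L)$. By Lemma \ref{lem marked} the oper is ordinary. If $\xi\notin\sll_2=V_1$, then $c_{i,0}\neq0$ for some $i\geq2$, and the oper is not principal.
\end{proof}

\subsection{The group $\PGL_3$}

\begin{cor}
\label{cor four}
For $p\geq5$ the curve $L$ carries four distinct ordinary nilpotent $\PGL_3$-opers of radius zero that are not principal.
\end{cor}

\begin{proof}
Write the elements of $\g=\sll_3$ in the basis $v_+^2,v_+v_-,v_-^2$ of $\Sym^2(\kk^2)$. Then $\g_m$ consists of the traceless matrices supported on the $m$-th diagonal, and $\m\subset\g_{-1}\oplus\g_0\oplus\g_1$. The elements of $\sll_2$ are tridiagonal and have zero middle entry.

In the basis $v_+,v_-$ the $2\times2$ matrix $N$ has nonzero off-diagonal entries $\beta,\gamma$. Hence the $3\times3$ matrix $N$ satisfies
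\[
N_{12}N_{21}=N_{23}N_{32}=2\beta\gamma\neq0 .
\]
Choose $b,\rho\in\kk$ with $b^2=2\beta\gamma$ and $\rho^2=-3$. Put $\alpha_1=(1-\rho)/2$ and $\alpha_3=-(1+\rho)/2$. Then
\[
\alpha_1+\rho+\alpha_3=0,\qquad\alpha_1-\alpha_3=1,\qquad\alpha_1\alpha_3=-1 .
\]
Let $\xi\in\g_0$ be such that $J=N+\xi$ has the diagonal $b\,(\alpha_1,\rho,\alpha_3)$. The four choices of $(b,\rho)$ give four distinct elements $\xi$. None of them lies in $\sll_2$, since $b\rho\neq0$.

The trace of $J$ is zero. The sum of its principal $2\times2$ minors is $b^2(\alpha_1\alpha_3-\rho^2-2)=0$. Its determinant is $b^3\rho(\alpha_1\alpha_3+1)=0$. So $J$ is nilpotent, and the map \eqref{nondeg} is $\zeta\mapsto(\tr J\zeta,\tr J^2\zeta)$.

The diagonal of $J^2$ is
\[
b^2(\alpha_1^2+1,\ \rho^2+2,\ \alpha_3^2+1)=b^2(\alpha_1,-1,-\alpha_3).
\]
The first and third entries show that it is not proportional to the diagonal of $J$. So the two diagonals span $\g_0$, and \eqref{nondeg} is injective for $m=0$.

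The two entries of $J^2$ just above the diagonal equal the corresponding nonzero entries of $J$ multiplied by $-b\alpha_3$ and $-b\alpha_1$. The same holds just below the diagonal. Since $\alpha_1\neq\alpha_3$, the map \eqref{nondeg} is injective for $m=\pm1$. It remains to apply Theorem \ref{thm Jacobi}.
\end{proof}

\section{From four-pointed lines to general curves}
\label{sec glue}

The rest of the proof has three steps:
\begin{enumerate}
\item we glue ordinary nilpotent opers of radius zero along marked points,
\item we deform the resulting opers together with the nodal curve,
\item we apply this to a curve made of $\nu$ copies of $L$.
\end{enumerate}
The first two steps follow the pattern of \cite[Chapter II]{Mo}.

\subsection{Gluing}
Let a pointed stable curve $X$ be obtained from smooth pointed curves $X_1,\dots,X_\nu$ by identifying some of their marked points in pairs.

\begin{lem}
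\label{lem glue}
Ordinary nilpotent $G$-opers of radius zero on $X_1,\dots,X_\nu$ are the pull-backs of an ordinary nilpotent $G$-oper on $X$.
\end{lem}

\begin{proof}
The sheaf $\omega$ of $X$ pulls back to the sheaf $\omega$ of each $X_a$. Choose a generator of $\omega^{-1}$ near a node, and write the given opers on the two branches in the form \eqref{normal}. The functions $u_i$ vanish at the two preimages of the node, so they define regular functions on $X$. We obtain an oper $\nabla$ on $X$.

The pull-back maps $W(X)\to\oplus_aW(X_a)$ and $W(X')\to\oplus_aW(X_a')$ are injective, and the map $\HM$ commutes with pull-back. Hence $\HM(\nabla)=0$ and $d\HM_\nabla$ is injective.
\end{proof}

\subsection{Deformation}
Let $S$ be a connected variety, \'etale over $\overline{\mathcal M}_{g,r}$. Let $\Op\to S$ be the affine bundle of $G$-opers of the corresponding family of curves.

\begin{lem}
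\label{lem deform}
Let $U\subset\Op$ be open. If some fiber of $U\to S$ contains $k$ ordinary nilpotent opers, then a general fiber contains at least $k$ such opers.
\end{lem}

\begin{proof}
The map $\HM$ is an $S$-morphism from $\Op$ to a vector bundle of the same rank. It is \'etale on the open subset $U'\subset U$ where its differential along the fibers is bijective. The preimage in $U'$ of the zero section is therefore \'etale over $S$. Its points are the ordinary nilpotent opers in $U$. For a separated \'etale morphism of finite type, the number of points in a geometric fiber is lower semicontinuous.
\end{proof}

\subsection{Proofs of Theorems \ref{thm main} and \ref{thm new}}
The stack $\overline{\mathcal M}_{g,r}$ is smooth and irreducible, and $\mathcal M_{g,r}$ is dense in it. The statements of the theorems are not affected by an extension of the algebraically closed ground field. So we may work over an algebraic closure of $K$.

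Join $\nu$ copies of $L$ in a chain. The chain has $2\nu+2=2g+r$ unused marked points. Identify $2g$ of them in pairs. We obtain a stable curve $X$ of genus $g$ with $r$ marked points. Choose $S$ as above so that $X$ is one of the fibers.

On every copy of $L$ take one of the opers $\nabla^{\pm1}$. By Theorem \ref{thm block} and Lemma \ref{lem glue}, applied both to $\PGL_2$ and to $G$, we obtain $2^\nu$ ordinary nilpotent $\PGL_2$-opers on $X$ that induce ordinary $G$-opers. Apply Lemma \ref{lem deform} to the group $\PGL_2$ and to the open set of those $\PGL_2$-opers for which $d\HM$ is bijective at the induced $G$-oper. This proves Theorem \ref{thm main}.

Let $G=\PGL_3$ and $p\geq5$. Theorem \ref{thm block} and Corollary \ref{cor four} give six ordinary nilpotent opers of radius zero on $L$, and exactly two of them are principal. By Lemma \ref{lem glue} the curve $X$ carries $6^\nu-2^\nu$ ordinary nilpotent opers that are not principal. The opers that are not principal form an open subset of $\Op$. Lemma \ref{lem deform} now proves Theorem \ref{thm new}.
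\qed

\end{document}
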